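\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}

\newcommand{\ltd}{{L^2(\R^d)}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Extensions of Wavelet Bessel Systems]{Extensions of Wavelet Bessel Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Christensen, Kim and Kim asked whether two wavelet Bessel systems can always be completed to a pair of dual frames by adding one generator on each side. We show that the answer is negative. The completion fails whenever both given generators are nonzero Schwartz functions with exponential decay, for instance for the Mexican hat. For every expansive integer dilation we also determine how many new generators are needed to complete systems with $L$ generators: the worst case is exactly $L+1$. Finally, we disprove a conjecture of Han on tight extensions, and we show that three is the least number of generators of a dual pair in $C_c^\infty(\R)$.
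\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Fix a matrix $A \in \Z^{d\times d}$ all of whose eigenvalues have modulus greater than one, and put $b=|\det A|$. The reader may keep in mind the dyadic case $d=1$, $A=2$. A finite family $\Psi=(\psi_1,\dots,\psi_N)$ in $\ltd$ generates the wavelet system
$$
\W(\Psi):=\left\{\psi_{\ell,j,k} : 1\le \ell\le N,\ j\in\Z,\ k\in\Z^d\right\},
$$
where $\psi_{\ell,j,k}(x)=b^{j/2}\psi_\ell(A^jx-k)$. It is a Bessel system if
$$
\sum_{\ell,j,k}|\langle f,\psi_{\ell,j,k}\rangle|^2\le C\|f\|^2,\quad f\in\ltd,
$$
and a tight frame if equality holds with some $C>0$. Two Bessel systems $\W(\Psi)$ and $\W(\tilde\Psi)$ with $N$ generators each are dual frames if
$$
\langle f,g\rangle=\sum_{\ell,j,k}\langle f,\tilde\psi_{\ell,j,k}\rangle\langle\psi_{\ell,j,k},g\rangle,\quad f,g\in\ltd.
$$

In a separable Hilbert space, any two Bessel sequences become dual frames after further vectors are added. Christensen, Kim and Kim \cite{CKK13} studied whether the added vectors can be given the structure of the original ones. For Gabor systems of admissible density they showed that one more window on each side is enough. For dyadic wavelets they raised the following \emph{extension problem}:
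\begin{quote}
Suppose that $\W(\psi)$ and $\W(\tilde\psi)$ are Bessel systems in $L^2(\R)$. Are there $\phi,\tilde\phi\in L^2(\R)$ such that $\W(\psi,\phi)$ and $\W(\tilde\psi,\tilde\phi)$ are dual frames?
\end{quote}
The answer is positive if $\widehat\psi$ is supported in $[-1,1]$ \cite{CKK13}, and also, under additional hypotheses, for generators that come from refinable functions with trigonometric masks \cite{CKK16}. The general question appears in the problem collections of Christensen \cite{C14} and of Bownik and Rzeszotnik \cite{BR20}. We are not aware of a previous solution.

\subsection{}
Our first result settles the extension problem. Let $\E$ denote the space of Schwartz functions $\psi$ on $\R^d$ that satisfy $|\psi(x)|\le Ce^{-\delta|x|}$ for some $C,\delta>0$. This space contains $C_c^\infty(\R^d)$ and all derivatives of the Gaussian.

\begin{theorem}\label{thm:main1}
Let $\psi,\tilde\psi\in\E$ be nonzero. Then there are no $\phi,\tilde\phi\in\ltd$ for which $\W(\psi,\phi)$ and $\W(\tilde\psi,\tilde\phi)$ are dual frames.
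\end{theorem}

A Schwartz function with vanishing mean generates a Bessel system (Lemma \ref{lem:bessel}). Hence every two nonzero functions in $\E$ with vanishing mean form a counterexample to the extension problem. One may take $\psi=\tilde\psi$ to be the Mexican hat
\begin{equation}\label{eq:hat}
\psi(x)=(1-x^2)e^{-x^2/2},
\end{equation}
or any nonzero test function with integral zero. Note that no smoothness or decay is required of $\phi$ and $\tilde\phi$.

\subsection{}
It is natural to ask next how many new generators are needed. Let $\W(\Psi)$ and $\W(\tilde\Psi)$ be Bessel systems with $L$ generators each. An \emph{extension of length $K$} consists of two families $\Phi,\tilde\Phi$ of $K$ functions in $\ltd$ such that $\W(\Psi,\Phi)$ and $\W(\tilde\Psi,\tilde\Phi)$ are dual frames. There is always a trivial extension: one spends $L$ generators to cancel the given systems and one more on an orthonormal wavelet. In general this cannot be improved.

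\begin{theorem}\label{thm:main2}
For every dilation $A$ as above and every $L\ge1$ the following hold.
\begin{enumerate}
\item Any two wavelet Bessel systems with $L$ generators have an extension of length $L+1$.
\item There is a family $\Psi$ of $L$ functions in $C_c^\infty(\R^d)$ such that $\W(\Psi)$ is a Bessel system and every extension of the pair $\W(\Psi),\W(\Psi)$ has length at least $L+1$.
\end{enumerate}
\end{theorem}

\subsection{}
The extension problem has a self-dual companion. A conjecture of D.~Han, recorded in \cite{C14}, asserts that a dyadic wavelet frame can be completed by one more generator to a tight frame with any sufficiently large bound. Here the obstruction is stronger, since no finite number of generators helps.

\begin{theorem}\label{thm:main3}
If $\Psi$ is a finite family and $\W(\Psi)$ is a tight frame, then $\Psi$ contains no nonzero function from $\E$.
\end{theorem}

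The function \eqref{eq:hat} generates a dyadic frame \cite[Section 3.3.5]{D92}, so Han's conjecture fails. The tight extension problem is known to be closely tied to Baggett's problem on the space of negative dilates, see \cite{BR05,BR20}. The only property of tight frames that we use is a dimension bound for that space, namely the self-adjoint case of Lemma \ref{lem:rank}. The main contribution of this paper is the dual case, where such a bound is not enough. Indeed, in contrast to Theorem \ref{thm:main3}, dual frames can consist entirely of test functions, and Theorem \ref{thm:main1} gives the sharp number of generators for them.

\begin{theorem}\label{thm:main4}
Let $d=1$, $A=2$ and $N\ge1$. The following are equivalent:
\begin{enumerate}
\item there are dual frames $\W(\Psi)$ and $\W(\tilde\Psi)$ with $N$ generators each, all of which belong to $C_c^\infty(\R)$;
\item $N\ge3$.
\end{enumerate}
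\end{theorem}

\subsection{}
Our use of analyticity follows Liehr's recent proof of the Han--Wang conjecture on compactly supported Gabor bases \cite{L26}. That proof has three steps. A weighted Zak transform converts the basis property into a pointwise condition together with a covariance law over an irrational rotation. The localization of the window makes the fibres analytic, and therefore rigid. Finally, this rigidity is shown to be incompatible with the covariance law. Our argument has a similar structure, with the rotation replaced by the endomorphism $A^{T}$ of the torus, the scalar transform replaced by a trace class operator, and its modulus replaced by the rank.

The fibres we use are classical. They underlie the wavelet dimension function and its consistency equation \cite{A95,BMM99,BRS01}, and the dual Gramian analysis of Ron and Shen \cite{RS97}. The ingredient that handles dual frames is Lemma \ref{lem:orbit}, which measures along orbits how far the ranges of the fibre operators are from being refinable. We do not treat non-integer dilations, and we do not characterize the pairs for which one new generator suffices.

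\section{Solution of the extension problem}

In this section we prove a lower bound for the length of an extension (Theorem \ref{thm:lower}) and deduce Theorem \ref{thm:main1} from it. We write $B=A^T$ and $\T^d=\R^d/\Z^d$, and we normalize the Fourier transform by
$$
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dx.
$$
The map $\xi\mapsto B\xi$ on $\T^d$ is $b$-to-one and preserves Lebesgue measure. For integrable or nonnegative $F$ we have
\begin{equation}\label{eq:transfer}
\int_{\T^d}\sum_{B\xi=\omega}F(\xi)\,d\omega=b\int_{\T^d}F(\xi)\,d\xi .
\end{equation}
Images and preimages of null sets under this map are null sets. Integrals without a domain are taken over $\T^d$.

\subsection{Fibres and a covariance law}

Our starting point is the following characterization of duality \cite{H97,RS97,B00}.

\begin{theorem}\label{thm:char}
Two Bessel systems $\W(\Psi)$ and $\W(\tilde\Psi)$ with $N$ generators are dual frames if and only if, for a.e. $\eta\in\R^d$,
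\begin{align}
\sum_{\ell=1}^N\sum_{j\in\Z}\widehat{\psi_\ell}(B^j\eta)\,\overline{\widehat{\tilde\psi_\ell}(B^j\eta)}&=1,\label{eq:calderon}\\
\sum_{\ell=1}^N\sum_{j\ge0}\widehat{\psi_\ell}(B^j\eta)\,\overline{\widehat{\tilde\psi_\ell}(B^j(\eta+q))}&=0,\quad q\in\Z^d\setminus B\Z^d.\label{eq:tq}
\end{align}
\end{theorem}

For $\xi\in\T^d$ let $H_\xi=\ell^2(\xi+\Z^d)$. Given a family $\Psi$, define vectors $v_{\ell,j}(\xi)$ for $j\ge0$ by
$$
v_{\ell,j}(\xi)(\eta)=\widehat{\psi_\ell}(B^j\eta),\quad \eta\in\xi+\Z^d .
$$
Plancherel's theorem gives
\begin{equation}\label{eq:norms}
\int\|v_{\ell,j}(\xi)\|^2\,d\xi=b^{-j}\|\psi_\ell\|^2,
\end{equation}
so $v_{\ell,j}(\xi)\in H_\xi$ for a.e. $\xi$. The vectors associated with $\tilde\Psi$ are denoted by $\tilde v_{\ell,j}(\xi)$. Different fibres are linked by the restriction maps
$$
R_\xi:H_{B\xi}\to H_\xi,\quad (R_\xi u)(\eta)=u(B\eta),
$$
which satisfy
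\begin{equation}\label{eq:shift}
R_\xi v_{\ell,j}(B\xi)=v_{\ell,j+1}(\xi).
\end{equation}
When $\xi$ runs through the $b$ preimages of $\omega\in\T^d$, the sets $B(\xi+\Z^d)$ form a partition of $\omega+\Z^d$. Consequently, the map $u\mapsto(R_\xi u)_{B\xi=\omega}$ is unitary from $H_\omega$ onto $\bigoplus_{B\xi=\omega}H_\xi$.

Let $v\otimes\tilde v$ denote the operator $u\mapsto\langle u,\tilde v\rangle v$. We define three operators on $H_\xi$ by
\begin{gather*}
Q(\xi)=\sum_{\ell=1}^N v_{\ell,0}(\xi)\otimes\tilde v_{\ell,0}(\xi),\qquad
V(\xi)=\sum_{j\ge1}\sum_{\ell=1}^N v_{\ell,j}(\xi)\otimes\tilde v_{\ell,j}(\xi),\\
G(\xi)=V(\xi)+Q(\xi).
\end{gather*}
By \eqref{eq:norms} and the Cauchy--Schwarz inequality, the series converges in the trace norm $\|\cdot\|_1$ for a.e. $\xi$, and
\begin{equation}\label{eq:trace}
\int\|V(\xi)\|_1\,d\xi\le\sum_{j\ge1}b^{-j}\sum_{\ell=1}^N\|\psi_\ell\|\,\|\tilde\psi_\ell\|<\infty.
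\end{equation}
Exchanging $\Psi$ and $\tilde\Psi$ replaces $Q,V,G$ by their adjoints. All dimensions that occur below are measurable functions of $\xi$, since they can be read off from Gram determinants of countably many measurable vector fields. The singular values of $V(\xi)$ are measurable as well, being limits of singular values of finite sections.

\begin{lemma}\label{lem:covariance}
Suppose that $\W(\Psi)$ and $\W(\tilde\Psi)$ are dual frames. Then
\begin{equation}\label{eq:covariance}
G(\omega)=\sum_{B\xi=\omega}R_\xi^*V(\xi)R_\xi
\end{equation}
for a.e. $\omega\in\T^d$. In particular, $G(\omega)$ is unitarily equivalent to $\bigoplus_{B\xi=\omega}V(\xi)$, and $R_\xi G(B\xi)=V(\xi)R_\xi$ for a.e. $\xi$.
\end{lemma}

\begin{proof}
The matrix entry of $G(\omega)$ at the position $(\eta,\eta')$ is
$$
\sum_{\ell=1}^N\sum_{j\ge0}\widehat{\psi_\ell}(B^j\eta)\,\overline{\widehat{\tilde\psi_\ell}(B^j\eta')}.
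$$
By \eqref{eq:tq} it vanishes unless $\eta-\eta'\in B\Z^d$. Thus $G(\omega)$ is block diagonal with respect to the partition of $\omega+\Z^d$ into the sets $B(\xi+\Z^d)$. By \eqref{eq:shift}, the block belonging to $\xi$ is $R_\xi G(\omega)R_\xi^*=V(\xi)$.
\end{proof}

The operator $V(\xi)$ is an infinite sum of rank one operators. The covariance law forces its rank to be finite nevertheless.

\begin{lemma}\label{lem:rank}
Suppose that $\W(\Psi)$ and $\W(\tilde\Psi)$ are dual frames with $N$ generators, and let $r(\xi)=\rank V(\xi)$. Then
$$
0<\int r\le\frac{N}{b-1}
\qquad\text{and}\qquad
\int\rank G=b\int r .
$$
\end{lemma}

\begin{proof}
For $\lambda>0$, let $n_\lambda(\xi)$ be the number of singular values of $V(\xi)$ that exceed $\lambda$. Since $n_\lambda(\xi)\le\lambda^{-1}\|V(\xi)\|_1$, the function $n_\lambda$ is integrable by \eqref{eq:trace}. Adding an operator of rank at most $N$ to a compact operator increases the number of singular values above $\lambda$ by at most $N$. We apply this to $G(\omega)=V(\omega)+Q(\omega)$ and use Lemma \ref{lem:covariance} to obtain
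$$
\sum_{B\xi=\omega}n_\lambda(\xi)\le n_\lambda(\omega)+N .
$$
Integration and \eqref{eq:transfer} give $(b-1)\int n_\lambda\le N$. As $\lambda$ decreases to zero, $n_\lambda$ increases to $r$, and the upper bound follows by monotone convergence. The formula for $\int\rank G$ is a consequence of Lemma \ref{lem:covariance} and \eqref{eq:transfer}.

Suppose that $r=0$ almost everywhere. Then $V=0$ and $G=0$, hence $Q=0$ almost everywhere. The diagonal entries of $Q$ show that $\sum_\ell\widehat{\psi_\ell}\,\overline{\widehat{\tilde\psi_\ell}}=0$ a.e. on $\R^d$. This contradicts \eqref{eq:calderon}.
\end{proof}

\subsection{An analyticity argument}

We now single out the generators that are expensive to extend.

\begin{definition}\label{def:free}
A family $(\psi_1,\dots,\psi_L)$ in $\ltd$ is called \emph{free} if, for a.e. $\xi\in\T^d$, every finite subfamily of
$$
\big(v_{\ell,j}(\xi)\big)_{1\le\ell\le L,\ j\ge0}
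$$
is linearly independent.
\end{definition}

For a localized function, a dependence on a set of positive measure extends analytically to a functional equation on all of $\R^d$. Such an equation is incompatible with infinite smoothness, much as in the theory of two-scale equations \cite{DL91}; see \cite{BS10} for related results on the linear independence of wavelet systems. We use two standard properties of a real-analytic function $c\not\equiv0$ on a torus: its zero set has measure zero, and $\log|c|$ is integrable. Both follow from the Weierstrass preparation theorem.

\begin{lemma}\label{lem:free}
Let $\psi\in\E$ be nonzero, let $p\in\N$ be coprime to $b$, and let $t_1,\dots,t_L\in p^{-1}\Z^d$ be distinct modulo $\Z^d$. Then the family given by $\psi_\ell=\psi(\cdot-t_\ell)$, $1\le\ell\le L$, is free. In particular, $\psi$ itself is free.
\end{lemma}

\begin{proof}
Suppose otherwise. Since there are only countably many finite sets of indices, there is a finite set $F$ of pairs $(\ell,j)$ such that $(v_{\ell,j}(\xi))_{(\ell,j)\in F}$ is linearly dependent for all $\xi$ in a set of positive measure. Choose $F$ minimal with this property, and let $\Gamma(\xi)$ be the Gram matrix of these vectors.

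The function $\widehat{\psi_\ell}(B^j\cdot)$ is the Fourier transform of $b^{-j}\psi_\ell(A^{-j}\cdot)\in\E$. Each entry of $\Gamma$ therefore has the form
$$
\sum_{k\in\Z^d}\widehat f(\xi+k)\,\overline{\widehat g(\xi+k)},\quad f,g\in\E.
$$
This is a continuous function on $\T^d$ whose Fourier coefficients are the numbers $\langle f,g(\cdot+k)\rangle$, $k\in\Z^d$. They decay exponentially, so $\Gamma$ is real-analytic. As $\det\Gamma$ vanishes on a set of positive measure, it vanishes identically.

It follows that $\Gamma\operatorname{adj}\Gamma=0$. Since the kernel of a Gram matrix consists of the linear relations among the vectors, each column of the adjugate matrix $\operatorname{adj}\Gamma$ is such a relation. By the minimality of $F$, the diagonal entries of $\operatorname{adj}\Gamma$ do not vanish identically. We thus find real-analytic $\Z^d$-periodic functions $a_{\ell,j}$, not all zero, with $\sum_{F}a_{\ell,j}(\xi)v_{\ell,j}(\xi)=0$. Written out, this says that
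\begin{equation}\label{eq:functional}
\sum_{j}c_j(\xi)\,\widehat\psi(B^j\xi)=0,\quad\xi\in\R^d,
\end{equation}
where the sum is finite and
$$
c_j(\xi)=\sum_{\ell:\,(\ell,j)\in F}a_{\ell,j}(\xi)\,e^{-2\pi i (A^jt_\ell)\cdot\xi}.
$$
Each $c_j$ is real-analytic and $p\Z^d$-periodic. The matrix $A$ is invertible modulo $p$, so for fixed $j$ the points $A^jt_\ell$ are distinct modulo $\Z^d$. The summands of $c_j$ therefore have disjoint Fourier spectra, and not all $c_j$ vanish identically.

Let $j_0$ be the least index with $c_{j_0}\not\equiv0$, and set $u(\xi)=|\widehat\psi(B^{j_0}\xi)|$. The functions $c_j$ are bounded, so \eqref{eq:functional} provides a constant $C$ with
$$
|c_{j_0}(\xi)|\,u(\xi)\le C\sup_{j\ge1}u(B^j\xi).
$$
Define
$$
w(\xi)=\max\left\{1,\frac{C}{|c_{j_0}(\xi)|}\right\},\qquad U_n(\xi)=\sup_{j\ge n}u(B^j\xi).
$$
For a.e. $\xi$ and all $n\ge0$ we have $U_n(\xi)\le w(B^n\xi)\,U_{n+1}(\xi)$, and therefore
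\begin{equation}\label{eq:iteration}
u(\xi)\le U_n(\xi)\prod_{j=0}^{n-1}w(B^j\xi).
\end{equation}
The function $\log w$ is integrable on $\R^d/p\Z^d$, and $B$ preserves Haar measure on this torus. By Birkhoff's ergodic theorem, the product in \eqref{eq:iteration} grows at most exponentially in $n$ for a.e. $\xi$. On the other hand, $|B^j\xi|$ grows exponentially in $j$ if $\xi\ne0$, and $\widehat\psi$ is a Schwartz function. Hence $U_n(\xi)$ decays faster than every exponential. Letting $n\to\infty$ in \eqref{eq:iteration} gives $u=0$ almost everywhere, which contradicts $\psi\neq0$.
\end{proof}

\subsection{Proof of the lower bound}

We need the following rank inequality, see \cite{MS74}. We include its short proof.

\begin{lemma}\label{lem:MS}
For operators $S,T$ of finite rank on a Hilbert space,
\begin{align*}
\rank(S-T)\ge{}&\dim(\ran S+\ran T)+\dim(\ran S^*+\ran T^*)\\
&-\rank S-\rank T.
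\end{align*}
\end{lemma}

\begin{proof}
Write $S=M_1\tilde M_1^*$ and $-T=M_2\tilde M_2^*$, where $M_1,\tilde M_1$ are injective on $\C^{\rank S}$ and $M_2,\tilde M_2$ are injective on $\C^{\rank T}$. Then $S-T=M\tilde M^*$ with $M=(M_1\ M_2)$ and $\tilde M=(\tilde M_1\ \tilde M_2)$. Sylvester's inequality gives
$$
\rank(M\tilde M^*)\ge\rank M+\rank\tilde M-(\rank S+\rank T).
$$
Since $\ran M=\ran S+\ran T$ and $\ran\tilde M=\ran S^*+\ran T^*$, this is the claim.
\end{proof}

Let $\W(\Psi)$ and $\W(\tilde\Psi)$ be dual frames. By Lemma \ref{lem:rank}, the operators $V$ and $G$ have finite rank almost everywhere. For a tight frame one has $0\le V\le G$ and hence $\ran V\subseteq\ran G$. For dual frames this inclusion may fail, and we measure the failure by
\begin{align*}
\varepsilon(\xi)&=\dim\big(\ran G(\xi)+\ran V(\xi)\big)-\rank G(\xi),\\
\tilde\varepsilon(\xi)&=\dim\big(\ran G(\xi)^*+\ran V(\xi)^*\big)-\rank G(\xi).
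\end{align*}
Both functions lie between $0$ and $r$, so they are integrable. The next lemma shows that, on average, every free direction in the range of $Q$ costs one unit of $\varepsilon$.

\begin{lemma}\label{lem:orbit}
Let $\W(\Psi)$ and $\W(\tilde\Psi)$ be dual frames, and suppose that the first $L$ functions of $\Psi$ form a free family. Put
$$
X(\xi)=\spn\{v_{1,0}(\xi),\dots,v_{L,0}(\xi)\},\qquad m(\xi)=\dim\big(X(\xi)\cap\ran Q(\xi)\big).
$$
Then $\int m\le\int\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\xi\in\T^d$ whose orbit $\xi_j=B^j\xi$, $j\ge0$, avoids the exceptional null sets of the preceding statements. Let $R^{(0)}$ be the identity on $H_\xi$ and let
$$
R^{(j)}=R_{\xi_0}R_{\xi_1}\cdots R_{\xi_{j-1}}:H_{\xi_j}\to H_\xi,\quad j\ge1.
$$
Consider the increasing sequence of subspaces
$$
Y_n=\sum_{j=0}^nR^{(j)}\ran V(\xi_j)\subseteq H_\xi .
$$
Let $j\ge1$. Lemma \ref{lem:covariance} shows that $R_{\xi_{j-1}}\ran G(\xi_j)\subseteq\ran V(\xi_{j-1})$, and therefore
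\begin{equation}\label{eq:inclusion}
R^{(j)}\ran G(\xi_j)\subseteq Y_{j-1}.
\end{equation}
The space $\ran V(\xi_j)$ is contained in the sum of $\ran G(\xi_j)$ and a space of dimension $\varepsilon(\xi_j)$. Together with \eqref{eq:inclusion} this gives $\dim Y_j\le\dim Y_{j-1}+\varepsilon(\xi_j)$. Hence
\begin{equation}\label{eq:Yupper}
\dim Y_n\le r(\xi)+\sum_{j=1}^n\varepsilon(\xi_j).
\end{equation}

For a bound from below, note that $Q=G-V$ and \eqref{eq:inclusion} imply
$$
R^{(j)}\ran Q(\xi_j)\subseteq Y_j,\quad j\ge1.
$$
By \eqref{eq:shift} we have $R^{(j)}v_{\ell,0}(\xi_j)=v_{\ell,j}(\xi)$. Freeness thus means that $R^{(j)}$ is injective on $X(\xi_j)$ and that the sum of the spaces $R^{(j)}X(\xi_j)$, $1\le j\le n$, is direct. So $Y_n$ contains the direct sum of the spaces
$$
R^{(j)}\big(X(\xi_j)\cap\ran Q(\xi_j)\big),\quad 1\le j\le n,
$$
whose dimensions are $m(\xi_j)$. In view of \eqref{eq:Yupper},
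$$
\sum_{j=1}^nm(B^j\xi)\le r(\xi)+\sum_{j=1}^n\varepsilon(B^j\xi)
$$
for a.e. $\xi$. Since $B$ preserves Lebesgue measure, integration yields
$$
\int m\le\frac1n\int r+\int\varepsilon .
$$
The function $r$ is integrable by Lemma \ref{lem:rank}, so we may let $n\to\infty$.
\end{proof}

We can now prove the central estimate of the paper.

\begin{theorem}\label{thm:lower}
Let $\W(\Psi)$ and $\W(\tilde\Psi)$ be dual frames with $L+K$ generators each. If $(\psi_1,\dots,\psi_L)$ and $(\tilde\psi_1,\dots,\tilde\psi_L)$ are free, then $K\ge L+1$.
\end{theorem}

\begin{proof}
Let $X,m$ be as in Lemma \ref{lem:orbit}. Exchanging the roles of $\Psi$ and $\tilde\Psi$, we obtain in the same way
$$
\tilde X=\spn\{\tilde v_{1,0},\dots,\tilde v_{L,0}\},\qquad\tilde m=\dim(\tilde X\cap\ran Q^*).
$$
Applying Lemma \ref{lem:orbit} to both orderings gives
\begin{equation}\label{eq:step1}
\int(m+\tilde m)\le\int(\varepsilon+\tilde\varepsilon).
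\end{equation}

We estimate $\rho=\rank Q$ in two ways. First, Lemma \ref{lem:MS} applied to $Q=G-V$ shows that
$$
\rho\ge(\rank G+\varepsilon)+(\rank G+\tilde\varepsilon)-\rank G-r
$$
almost everywhere. By Lemma \ref{lem:rank}, it follows that
\begin{equation}\label{eq:step2}
\int\rho\ge(b-1)\int r+\int(\varepsilon+\tilde\varepsilon).
\end{equation}

Second, let $P=\sum_{\ell=1}^Lv_{\ell,0}\otimes\tilde v_{\ell,0}$. By freeness, $P$ has rank $L$ almost everywhere, with $\ran P=X$ and $\ran P^*=\tilde X$. The operator $Q-P$ is a sum of $K$ operators of rank at most one. Lemma \ref{lem:MS} therefore gives
\begin{equation}\label{eq:step3}
K\ge(\rho+L-m)+(\rho+L-\tilde m)-\rho-L=L+\rho-m-\tilde m .
\end{equation}

We integrate \eqref{eq:step3} and insert \eqref{eq:step1} and \eqref{eq:step2}. The result is
$$
K\ge L+(b-1)\int r .
$$
The last integral is positive by Lemma \ref{lem:rank}, and $b\ge2$. As $K$ and $L$ are integers, $K\ge L+1$.
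\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Both $\psi$ and $\tilde\psi$ are free by Lemma \ref{lem:free}. If $\phi$ and $\tilde\phi$ existed, then Theorem \ref{thm:lower} with $L=K=1$ would give $1\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2} and Theorem \ref{thm:main3}}

The following sufficient condition for the Bessel property is well known.

\begin{lemma}\label{lem:bessel}
If $\psi$ is a Schwartz function with $\int_{\R^d}\psi=0$, then $\W(\psi)$ is a Bessel system.
\end{lemma}

\begin{proof}
Let $C_1=\sup_\xi\sum_{k\in\Z^d}|\widehat\psi(\xi+k)|$, which is finite. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{k\in\Z^d}|\langle f,\psi(\cdot-k)\rangle|^2
&=\int_{\T^d}\Big|\sum_{k\in\Z^d}\widehat f(\xi+k)\overline{\widehat\psi(\xi+k)}\Big|^2d\xi\\
&\le C_1\int_{\R^d}|\widehat f(\xi)|^2|\widehat\psi(\xi)|\,d\xi .
\end{align*}
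After dilating and summing over all scales, it remains to show that $\sum_{j\in\Z}|\widehat\psi(B^j\xi)|$ is bounded. We have $|\widehat\psi(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$, and $\|B^{-n}\|\le C'\gamma^n$ for $n\ge0$ with some $\gamma<1$. Given $\xi\ne0$, choose $j_0$ with $|B^{j_0}\xi|\le1\le|B^{j_0+1}\xi|$. Then the terms with index $j_0-n$ and $j_0+1+n$ are both at most $CC'\gamma^n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(1) Dai, Larson and Speegle \cite{DLS97} proved that for every expansive matrix there is a single function $\theta\in\ltd$ such that $\W(\theta)$ is an orthonormal basis. Put
$$
\Phi=(-\psi_1,\dots,-\psi_L,\theta),\qquad\tilde\Phi=(\tilde\psi_1,\dots,\tilde\psi_L,\theta).
$$
Both extended systems are Bessel systems. In the duality relation the contributions of $\psi_\ell$ and $-\psi_\ell$ cancel, and what remains is Parseval's identity for $\W(\theta)$.

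(2) Choose a nonzero $\psi\in C_c^\infty(\R^d)$ with integral zero and an integer $p\ge L$ coprime to $b$. Let $t_\ell=(\ell/p,0,\dots,0)$ and $\psi_\ell=\psi(\cdot-t_\ell)$ for $1\le\ell\le L$. The family $\Psi=(\psi_1,\dots,\psi_L)$ generates a Bessel system by Lemma \ref{lem:bessel}, and it is free by Lemma \ref{lem:free}. According to Theorem \ref{thm:lower}, every extension has length at least $L+1$.
\end{proof}

For tight frames, positivity takes the place of Lemma \ref{lem:orbit}.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
After multiplying $\Psi$ by a constant, we may assume that the frame bound is one, so that $\W(\Psi)$ is dual to itself. For a.e. $\xi$ we then have
$$
\langle V(\xi)u,u\rangle=\sum_{j\ge1}\sum_{\ell}|\langle u,v_{\ell,j}(\xi)\rangle|^2,\quad u\in H_\xi .
$$
Hence all vectors $v_{\ell,j}(\xi)$ with $j\ge1$ are orthogonal to the kernel of $V(\xi)$. By Lemma \ref{lem:rank}, they span a space of finite dimension for a.e. $\xi$. So no member of $\Psi$ is free, whereas every nonzero function in $\E$ is free by Lemma \ref{lem:free}.
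\end{proof}

\section{Proof of Theorem \ref{thm:main4}}

Throughout this section $d=1$ and $A=2$. We obtain the three generators by telescoping an approximate identity and then moving a difference operator from one side of the resulting kernel to the other. The second step is familiar from the recovery of vanishing moments in \cite{CHS02,DHRS03}. Unlike in those constructions, our starting function is not refinable.

\subsection{Three generators}

For $f,\tilde f\in C_c^\infty(\R)$, let $[f,\tilde f]$ be the bounded operator on $L^2(\R)$ given by
$$
[f,\tilde f]u=\sum_{k\in\Z}\langle u,\tilde f(\cdot-k)\rangle f(\cdot-k).
$$
Put $\nabla f=f-f(\cdot-1)$ and $\nabla^*f=f-f(\cdot+1)$. A shift of the summation index shows that
\begin{equation}\label{eq:parts}
[f,\nabla\tilde f]=[\nabla^*f,\tilde f],\qquad[\nabla f,\tilde f]=[f,\nabla^*\tilde f].
\end{equation}

Let $\varphi$ be the convolution of the indicator function of $[0,1]$ with an even, real-valued test function of integral one. Then $\varphi\in C_c^\infty(\R)$ and
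$$
\sum_{k\in\Z}\varphi(x-k)=1,\qquad\int_\R\varphi=1,\qquad\int_\R x\varphi(x)\,dx=\frac12 .
$$
Define
$$
\sigma(x)=\varphi(2x)+\varphi(2x-1),\qquad\tau(x)=\varphi(2x)-\varphi(2x-1).
$$
The three identities for $\varphi$ hold for $\sigma$ as well. Therefore the integer translates of $h=\sigma-\varphi$ sum to zero, so that
$$
g(x)=\sum_{k\ge0}h(x-k)
$$
belongs to $C_c^\infty(\R)$ and satisfies $\nabla g=h$. Moreover,
$$
\int_\R g=-\int_\R x\,\nabla g(x)\,dx=-\int_\R x\,h(x)\,dx=0 .
$$

\begin{theorem}\label{thm:three}
The families
$$
\Psi=(\tau,\ \nabla^*\sigma,\ g),\qquad\tilde\Psi=(\tau,\ g,\ \nabla^*\varphi)
$$
in $C_c^\infty(\R)$ generate dual frames for $L^2(\R)$.
\end{theorem}

\begin{proof}
All six functions have integral zero, so both systems are Bessel systems by Lemma \ref{lem:bessel}. Let $Du(x)=\sqrt2\,u(2x)$ and $P_j=D^j[\varphi,\varphi]D^{-j}$. Splitting the sum that defines $P_1$ into even and odd indices gives $P_1=[\sigma,\sigma]+[\tau,\tau]$. Using $\sigma-\varphi=\nabla g$ and \eqref{eq:parts}, we obtain
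\begin{align*}
P_1-P_0&=[\tau,\tau]+[\sigma,\nabla g]+[\nabla g,\varphi]\\
&=[\tau,\tau]+[\nabla^*\sigma,g]+[g,\nabla^*\varphi]=\sum_{\ell=1}^3[\psi_\ell,\tilde\psi_\ell].
\end{align*}
Conjugating by $D^j$ and summing over $-J\le j<J$ yields
\begin{equation}\label{eq:telescope}
(P_J-P_{-J})u=\sum_{j=-J}^{J-1}\sum_{\ell=1}^3\sum_{k\in\Z}\langle u,\tilde\psi_{\ell,j,k}\rangle\,\psi_{\ell,j,k}.
\end{equation}

The operator $P_j$ has the kernel $2^j\kappa(2^jx,2^jy)$, where
$$
\kappa(x,y)=\sum_{k\in\Z}\varphi(x-k)\varphi(y-k).
$$
The function $\kappa$ is bounded, it is supported in a strip $|x-y|\le C$, and $\int_\R\kappa(x,y)\,dy=1$ for all $x$. Hence the operators $P_j$ are uniformly bounded. If $u$ is continuous and compactly supported, then $P_Ju\to u$ in $L^2(\R)$ and $\|P_{-J}u\|\le C'2^{-J/2}\|u\|_{L^1}$. By density, $P_J-P_{-J}$ converges strongly to the identity. The duality relation now follows from \eqref{eq:telescope}.
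\end{proof}

\subsection{Fewer generators}

It remains to combine this example with the solution of the extension problem.

\begin{proof}[Proof of Theorem \ref{thm:main4}]
If $N\ge3$, then (1) follows from Theorem \ref{thm:three}, after appending zero functions if necessary. Conversely, suppose that (1) holds with $N\le2$. Appending a zero function if necessary, we may assume that $N=2$. By the duality relation, there is an index $\ell$ for which both $\psi_\ell$ and $\tilde\psi_\ell$ are nonzero. These two functions belong to $\E$, and the remaining pair of generators completes them to dual frames. This contradicts Theorem \ref{thm:main1}.
\end{proof}

\end{document}
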